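\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\tr{{\rm tr}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\makeatletter
\let \c@equation=\c@theorem
\makeatother
\renewcommand{\theequation}{\thesection.\arabic{equation}}

\title{Discreteness, Decidability and Disk Covering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a subfield of ${\bf C}$ in which arithmetic, equality and numerical
approximation are all computable, but over which no algorithm decides whether
elliptics of orders $n\geq 3$ and $2$ generate a discrete group. The proof rests on a
pinching estimate, which shows that no piece of the boundary of the deformation space
lies on an algebraic curve. We also show that the set of torsion-free discrete groups
on $k$ generators can be computed to any accuracy, as can the Margulis constant for
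3-manifolds. The discreteness problem for algebraic entries remains open.
\end{abstract}

\section{Introduction}

Many extremal problems for Kleinian groups reduce to questions about groups generated
by two elliptics. This reduction, developed in \cite{GM1}, led to the identification of
the Kleinian group of least co-volume \cite{GM2}, \cite{MM1}. Along the way one has to
decide whether particular groups are discrete. Gehring, Maclachlan, Martin and Reid
\cite{GMMR} use two tools for this: a disk covering procedure to prove that a group is
not discrete, and an arithmetic criterion to prove that it is. Their criterion is only
sufficient, and one would like a test which settles every case. For two-generator
subgroups of $PSL(2,{\bf R})$ such a test exists \cite{GiM}.

Our main result is that for the groups of \cite{GMMR} there is no such test based on
exact arithmetic and numerical approximation. We construct one countable field, in
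which all these operations can be performed by a Turing machine, over which
discreteness of these groups is equivalent to the complement of the halting problem.

The closest earlier result is due to Kapovich \cite{K}. He proved that discreteness is
undecidable for Blum--Shub--Smale machines, by showing that the Maskit slice is not a
countable union of semialgebraic sets. That theorem concerns machines whose inputs are
arbitrary real numbers; see \cite{Gi} for a comparison of the models. We take from
\cite{K} the idea of using a boundary which is nowhere algebraic. There this property
comes from theorems of Minsky \cite{Mi} and Miyachi \cite{My} on punctured torus groups.
We prove it directly for groups generated by two elliptics, by an estimate in the spirit
of McMullen's \cite{Mc}.

This falls short of the question one would most like to answer, namely whether
discreteness is decidable when the entries are algebraic numbers. Our field has infinite
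transcendence degree, and we do not settle the algebraic case.

In \S 2 we fix notation, check that disk covering detects non-discreteness, and state
the main theorem. The deformation space is described in \S 3 and its boundary is
studied in \S 4. The main theorem is proved in \S 5. In \S 6 we show that the
approximate form of the problem is solvable for torsion-free groups, and \S 7 says what
is missing for algebraic entries.

\section{Disk covering and decidability}

For $f,g\in PSL(2,{\bf C})$ we write, as in \cite{GMMR},
\[ \beta(f)=\tr^2(f)-4,\qquad \gamma(f,g)=\tr([f,g])-2. \]
Then $\gamma(f,g)=0$ exactly when $f$ and $g$ have a common fixed point on the sphere.
Fix $n\geq 3$ and put
\[ \beta=-4\sin^2(\pi/n),\qquad X={\bf C}\setminus[\beta,0],\qquad
\Lambda=\langle a,b \mid a^n,b^2\rangle . \]
For $\gamma\in X$ let $\rho_\gamma$ be the representation of $\Lambda$ which sends $a$
and $b$ to
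\begin{equation}
f(z)=e^{2\pi i/n}z,\qquad g(z)=\frac{z+\gamma/(\beta-\gamma)}{z-1},
\end{equation}
and let $G(\gamma)$ be its image. Then $\beta(f)=\beta$, $g$ has order $2$ and
$\gamma(f,g)=\gamma$. These conditions determine the pair up to conjugacy. The omitted
segment corresponds to pairs whose axes meet or share an endpoint, and $G(\gamma)$ is
non-elementary for all $\gamma\in X$. We set
\[ E=\{\gamma\in X: G(\gamma)\mbox{ is discrete}\},\qquad W=X\setminus E. \]

A {\em rational disk} is an open disk with center in ${\bf Q}(i)$ and rational radius.
A set is {\em effectively open} if some algorithm lists rational disks whose union is
the set. We use the same terms for balls in ${\bf C}^m$.

The following lemma says that the disk covering procedure eventually excludes every
point of $W$. Arguments of this kind go back to J\o rgensen \cite{J}; see also
\cite{MM2}.

\begin{lemma}\label{W}
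The set $W$ is non-empty and effectively open.
\end{lemma}
{\bf Proof.}
By \cite{GM1} (see \cite[\S 2]{GMMR}) there is a rational $r>0$ such that
$\langle f,h\rangle$ is not discrete whenever $0<|\gamma(f,h)|<r$. In particular
$W\neq\emptyset$. For $u\in\Lambda$ put $p_u(\gamma)=\gamma(f,\rho_\gamma(u))$. This is
a rational function with algebraic coefficients which can be computed from $u$. It
suffices to show that
\[ W=\bigcup_{u\in\Lambda}\{\gamma\in X: 0<|p_u(\gamma)|<r\}. \]
The right side lies in $W$. Conversely, if $\gamma\in W$, choose non-trivial
$h_j\in G(\gamma)$ tending to the identity. As $G(\gamma)$ is non-elementary, it has
elements $k_1,k_2,k_3$ for which the pairs $k_i\{0,\infty\}$ are disjoint. Each $h_j$
has at most two fixed points, so along a subsequence there is one $i$ such that $h_j$
fixes neither point of $k_i\{0,\infty\}$. Then $\gamma(f,k_i^{-1}h_jk_i)$ is non-zero and
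tends to $0$. $\Box$

\bigskip
We call a subfield $F\subset{\bf C}$ {\em effective} if it is closed under complex
conjugation and its elements can be named by finite strings in such a way that
\begin{enumerate}
\item the field operations and complex conjugation are computable;
\item equality is decidable;
\item from a name of $x$ and an integer $m$ one can compute a point of ${\bf Q}(i)$
within $2^{-m}$ of $x$.
\end{enumerate}
In such a field one can also compare real elements and take their integer parts. The
field $\overline{\bf Q}$ is effective. Our main result is the following.

\begin{theorem}\label{main}
For each $n\geq 3$ there are an effective field $F\supset\overline{\bf Q}$ and
computable sequences $\gamma_e$ and $\gamma_e'$ in $F\cap X$ such that
\begin{enumerate}
\item all the groups $G(\gamma_e)$ and $G(\gamma'_e)$ are isomorphic to
${\bf Z}_n*{\bf Z}_2$ and have no parabolics;
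\item $G(\gamma_e)$ is discrete if and only if the $e$-th Turing machine does not halt;
\item $G(\gamma_e')$ is always discrete, and is geometrically finite if and only if the
$e$-th Turing machine halts.
\end{enumerate}
\end{theorem}

The generators in (2.1) have coefficients in $F$ when $\gamma\in F$. Hence no algorithm
decides discreteness over $F$, and none decides geometric finiteness even for groups
known to be discrete. By Lemma \ref{W} the set $F\cap W$ is recursively enumerable, so
by 2.\ it is many-one equivalent to the halting problem.

\section{The deformation space}

Let $Q$ be the set of $\gamma\in X$ for which an orbit map
$u\mapsto\rho_\gamma(u)o$, $o\in{\bf H}^3$, is a quasi-isometric embedding of $\Lambda$.
Since $\Lambda$ has no non-trivial finite normal subgroup, this holds exactly when
$\rho_\gamma$ is faithful and $G(\gamma)$ is discrete, geometrically finite and without
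parabolics.

\begin{lemma}\label{Q}
The set $Q$ is effectively open.
\end{lemma}
{\bf Proof.}
This is the local-to-global principle for quasi-geodesics; see \cite{CDP}. There is an
absolute constant $C_0$ such that a sequence $x_j$ in ${\bf H}^3$ with
\begin{equation}\label{local}
d(x_{j-1},x_{j+1})>\max\{d(x_{j-1},x_j),d(x_j,x_{j+1})\}+C_0
\end{equation}
for all $j$ satisfies $d(x_i,x_j)\geq|i-j|$. For an integer $L\geq 1$, let $Q_L$ be the
set of $\gamma$ such that (\ref{local}) holds for the orbit points at the start, middle
and end of every geodesic word of length $2L$. Then $Q_L\subset Q$. By the stability of
quasi-geodesics, each point of $Q$ lies in $Q_L$ for large $L$. Each $Q_L$ is defined by
finitely many strict inequalities between computable functions. $\Box$

\bigskip
For large real $\gamma_*>0$ the group $G(\gamma_*)$ is Fuchsian of the second kind and
$\gamma_*\in Q$. The quotient of its domain of discontinuity is a sphere with cone
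points of orders $n,n,2,2$. We identify the Teichm\"uller space of this orbifold with the
upper half-plane ${\bf H}$, letting $\tau$ correspond to
\[ R_\tau=\bigl({\bf C}/({\bf Z}+\tau{\bf Z})\bigr)/(\zeta\sim-\zeta), \]
with cone points at the four half-periods. A change of marking changes $\tau$ by an
element of $PSL(2,{\bf Z})$. By the theory of Ahlfors and Bers, the commutator parameter
of the quasiconformal deformation determined by $\tau$ is a holomorphic function
\[ \Pi:{\bf H}\rightarrow Q. \]
Let $U=\Pi({\bf H})$, and let $\partial U$ be its boundary in $X$.

We use the following theorem of Bers \cite{B} and Earle, Kra and Krushkal' \cite{EKK}.
Suppose that $\rho_t$ is a holomorphic family, over a bounded simply connected plane
domain, of faithful representations with discrete non-elementary images, in which the
type of each element is constant. Then the $\rho_t$ are conjugate to any one of them by
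quasiconformal maps of the sphere whose dilatations depend holomorphically on $t$.

\begin{lemma}\label{lift}
Let $D\subset E$ be a bounded simply connected domain which meets $U$. Then
$D\subset U$, and there is a holomorphic map $\tau:D\rightarrow{\bf H}$ with
$\Pi(\tau(\gamma))=\gamma$.
\end{lemma}
{\bf Proof.}
Let $u\in\Lambda$ have infinite order. Then $\rho_\gamma(u)$ is loxodromic for
$\gamma\in U$. If $\tr^2\rho_\gamma(u)$ is constant, $\rho_\gamma(u)$ is therefore
loxodromic throughout $D$. If it is not constant, it is an open map. It then omits
$[0,4]$ on $D$, since otherwise some group $G(\gamma)$, $\gamma\in D$, would contain an
irrational rotation. So again $\rho_\gamma(u)$ is loxodromic throughout $D$.

Elements of finite order are conjugate to powers of $a$ or $b$ and keep their orders.
Hence the theorem just quoted applies, and the dilatations define $\tau$. $\Box$

\begin{corollary}\label{U}
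The set $U$ is effectively open, $\partial U$ is non-empty, and every neighborhood of a
point of $\partial U$ meets $W$.
\end{corollary}
{\bf Proof.}
By Lemma \ref{lift}, the connected set $U$ is open and closed in $Q$. It is therefore the
component of $Q$ containing $\gamma_*$, which we may take rational. We list those disks
of Lemma \ref{Q} which can be joined to $\gamma_*$ by a finite chain of overlapping
listed disks; their union is $U$. Next $\partial U\neq\emptyset$, because $X$ is
connected and $W\neq\emptyset$. Finally, a disk in $X$ about a point of $\partial U$ which
missed $W$ would lie in $U$ by Lemma \ref{lift}, and this is impossible. $\Box$

\section{A pinching estimate}

Points of ${\bf Q}\cup\{\infty\}\subset\partial{\bf H}$ correspond to simple closed
curves which separate the cone points in pairs. Call such a point {\em admissible} if
each side of the curve contains one cone point of order $n$ and one of order $2$. The
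admissible points form two of the three orbits of the level $2$ congruence group, so
they are dense in $\partial{\bf H}$.

\begin{lemma}\label{pinch}
Choose the marking so that $\infty$ is admissible, and suppose that $\Pi(2iM)$ converges
to a point $\gamma_0\in X$ as $M\rightarrow+\infty$. Then
\[ \liminf_{M\rightarrow\infty}M^3|\Pi'(2iM)|<\infty . \]
\end{lemma}
{\bf Proof.}
Write $G_M=G(\Pi(2iM))$ and let $\Omega_M$ be its domain of discontinuity. The letters
$c$ and $C$ denote positive constants independent of $M$, and $M$ is large.

The orbifold $\Omega_M/G_M=R_{2iM}$ is obtained from the cylinder
$\{0\leq{\rm Im}\,\zeta\leq M\}/{\bf Z}$ by folding each boundary circle onto an arc
joining two cone points. Map $R_{10i}$ to $R_{2iM}$ by stretching the band
$2\leq{\rm Im}\,\zeta\leq3$ and translating the rest. This map lifts to a quasiconformal
map $F_M$ of the sphere which conjugates $G_5$ to $G_M$. It is conformal over the two
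{\em ends} ${\rm Im}\,\zeta<2$ and ${\rm Im}\,\zeta>3$ of $R_{10i}$.

Lift the open cylinder to a holomorphic map
\[ \psi_M:S_M=\{0<{\rm Im}\,\zeta<M\}\rightarrow\Omega_M,\qquad
\psi_M(\zeta+1)=w_M\psi_M(\zeta), \]
choosing the lifts compatibly with $F_M$. Then $w_M$ is the image of an element
$w\in\Lambda$ which does not depend on $M$. By admissibility $w$ is the product of a
conjugate of $a^{\pm1}$ and a conjugate of $b$. Its image in
${\bf Z}_n\times{\bf Z}_2$ shows that it is not conjugate into either free factor. So
$w_M$ is loxodromic and $\psi_M$ is univalent. The {\em strips} $h\psi_M(S_M)$, for
$h\in G_M/\langle w_M\rangle$, are pairwise disjoint.

\medskip
\noindent{\em Step 1. A linear coordinate.}
Let $T_M$ be a M\"obius map sending the fixed points of $w_M$ to $0$ and $\infty$. We
can write
\[ T_M\psi_M(\zeta)=\exp(\lambda s(\zeta)),\qquad s(\zeta+1)=s(\zeta)+1, \]
where $s$ is univalent and $e^\lambda$ is a multiplier of $w_M$. The cylinder embeds in
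the torus ${\bf C}/(\lambda{\bf Z}+2\pi i{\bf Z})$, and its horizontal circles have
images of length at least $|\lambda|$. Comparing length and area gives
$M|\lambda|^2\leq2\pi|{\rm Re}\,\lambda|$. Hence
\begin{equation}\label{lam}
|\lambda|\leq 2\pi/M,
\end{equation}
and $\tr^2(w_M)\rightarrow4$.

Let $d(\zeta)$ be the distance from $\zeta$ to $\partial S_M$. By Koebe's theorem
$|s''/s'|\leq4/d$. The mean of $s''/s'$ over a period lies in $2\pi i{\bf Z}$, and on the
middle line it is $O(1/M)$, so it is zero. The Fourier expansion now gives
$s''/s'=O(e^{-2\pi d})$ for $d\geq1$. Since $s'$ has mean $1$, it follows that
$s'=1+O(e^{-2\pi d})$ there. After multiplying $T_M$ by a constant we therefore have
\begin{equation}\label{lin}
s(\zeta)=\zeta+O(1)\qquad\mbox{for }1\leq{\rm Im}\,\zeta\leq M-1.
\end{equation}

\medskip
\noindent{\em Step 2. The ends do not collapse.}
Here we use a normal family argument familiar from Maskit's work on pinching
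\cite{Ms}. For either end of $R_{10i}$, let $Y$ be the component of its preimage in
$\Omega_5$ which meets $\psi_5(S_5)$. The stabilizer of $Y$ contains conjugates of
$f^{\pm1}$ and $g$ whose product is $w_5^{\pm1}$.

The maps $F_M|Y$ are univalent. They omit three loxodromic fixed points which converge to
distinct points, because $G(\gamma_0)$ is non-elementary. So along a sequence
$M\rightarrow\infty$ they converge, to a univalent map or to a constant. A constant limit
would be fixed by the limits of both elliptics. Their product would then have multiplier
$-e^{\pm2\pi i/n}\neq1$, contrary to $\tr^2(w_M)\rightarrow4$.

From now on $M$ runs through a sequence along which this convergence holds for both ends.
Thus $\psi_M(\zeta)$ and $\psi_M(\zeta+i(M-2))$ converge on $0<{\rm Im}\,\zeta<2$ to
univalent maps. It follows that $w_\infty=\lim w_M$ is parabolic and not the identity.
It also follows that $p=\psi_M(i)$ and $q=\psi_M(i(M-1))$ converge to points which
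$w_\infty$ does not fix.

The two fixed points of $w_M$ are therefore at spherical distance $O(|\lambda|)$ from
each other, and at distance at least $c$ from $p$ and $q$. So the cross-ratio
$T_M(q)/T_M(p)$ is $1+O(|\lambda|)$. By (\ref{lin}),
\[ \lambda(iM+O(1))=2\pi ik \]
for an integer $k$. Clearly $k\neq0$, and $|k|\leq1$ by (\ref{lam}). Replacing $T_M$ by
$1/T_M$ if necessary, we obtain
\begin{equation}\label{lam2}
\lambda=2\pi/M+O(M^{-2}).
\end{equation}

Put $L={\rm Im}(2\pi i/\lambda)=M+O(1)$, and for $z\neq0,\infty$ let
\[ \theta(z)={\rm Im}(\lambda^{-1}\log z)\in{\bf R}/L{\bf Z}. \]
Let $I_M\subset S_M$ be the middle band $|{\rm Im}\,\zeta-M/2|<1/2$. By (\ref{lin}), the
image of $s$ contains the strip $C\leq{\rm Im}\,s\leq M-C$. So for a suitable constant
$C_1$ the sets
\[ B=\{|\theta|\leq C_1\}\cup\{0,\infty\},\qquad B'=\{|\theta-L/2|\leq C_1\} \]
contain the complement of $T_M\psi_M(S_M)$ and the set $T_M\psi_M(I_M)$, respectively.

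By (\ref{lam2}), $B$ and $B'$ lie along logarithmic spirals whose argument changes at the
rate $O(1/M)$ with respect to $\log|z|$. They meet each circle $|z|=r$ in opposite arcs of
angle $O(1/M)$. In particular, if $|z_0|\leq1$, then
\begin{equation}\label{euc}
\mbox{Euclidean area of }(B\cup B')\cap\{|z-z_0|\leq R\}\ \leq\ CR(1+R)/M.
\end{equation}

\medskip
\noindent{\em Step 3. The middle bands have small area.}
We claim that, for spherical area and for every $h\in G_M$,
\begin{equation}\label{ratio}
{\rm area}\,(h\psi_M(I_M))\leq CM^{-3}\,{\rm area}\,(h\psi_M(S_M)).
\end{equation}
The pull-back $\nu$ of spherical area by $hT_M^{-1}$ has density
\[ \frac{4t^2}{(|z-z_0|^2+t^2)^2} \]
for some $z_0\in{\bf C}$ and $t>0$. It suffices to prove that
$\nu(B')\leq CM^{-3}\nu({\bf C}\setminus B)$. The maps $z\mapsto e^{\lambda x}z$, $x$
real, preserve $B$ and $B'$, so we may assume that $|z_0|^2+t^2=1$.

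Fix an element of $\Lambda$ outside $\langle w\rangle$, with image $h_M\in G_M$. By Step 2
the strips $\psi_M(S_M)$ and $h_M\psi_M(S_M)$ both have area at least $c$. The strip
$h\psi_M(S_M)$ is disjoint from one of them. Hence $\nu(B)\geq c$.

Let $\delta\leq1$ be the Euclidean distance from $z_0$ to $B$. Summing (\ref{euc}) over the
radii $R_j=2^j(\delta+t)$ gives
\[ c\leq\nu(B)\leq C\sum_{j\geq0}\frac{t^2}{R_j^4}\cdot\frac{R_j(1+R_j)}{M}
\leq\frac{C}{M(\delta+t)}. \]
Thus $\delta+t\leq C/M$, and $|z_0|$ is close to $1$. So ${\bf C}\setminus B$ contains a
disk of radius $1/M$ within distance $C/M$ of $z_0$, and
\[ \nu({\bf C}\setminus B)\geq c\,t^2M^4\cdot M^{-2}=c\,t^2M^2. \]
On the other hand $B'$ is at distance at least $c$ from $z_0$. Summing (\ref{euc}) over
the radii $2^jc$ gives $\nu(B')\leq Ct^2/M$. This proves (\ref{ratio}).

Since the strips are disjoint, the union $\Sigma_M$ of all the sets $h\psi_M(I_M)$ has
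spherical area at most $CM^{-3}$.

\medskip
\noindent{\em Step 4. The derivative.}
We can pass from $M$ to $M+\epsilon$ by stretching the middle band vertically by the
factor $1+\epsilon$. The corresponding infinitesimal Beltrami coefficient $\mu$ is
supported on $\Sigma_M$ and has modulus $1/2$ there. The operator $\bar\partial$ on vector
fields on the sphere has a right inverse whose kernel is bounded by a constant divided by
the spherical distance. Hence there is a vector field $v$ with $\bar\partial v=\mu$ and
\[ \|v\|_{L^1}\leq C\|\mu\|_{L^1}\leq CM^{-3}. \]
Up to an infinitesimal conjugation, the derivative of $h\in G_M$ under this deformation is
the holomorphic vector field $v-h_*v$. The generators $f$ and $g$ stay in a compact set,
so for them this field has $L^1$ norm at most $CM^{-3}$. All norms on the three-dimensional
space of holomorphic vector fields are equivalent, and $\gamma(f,g)$ is a smooth function
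which is invariant under conjugation. Therefore $|\Pi'(2iM)|\leq CM^{-3}$ along our
sequence. $\Box$

\begin{theorem}\label{dense}
Let $\Delta\subset X$ be an open disk which meets $\partial U$. Then no non-zero real
polynomial in ${\rm Re}\,\gamma$ and ${\rm Im}\,\gamma$ vanishes on all of
$\Delta\cap\partial U$.
\end{theorem}
{\bf Proof.}
The set $\partial U$ has no isolated point, for a punctured neighborhood of such a point
would lie in $U$, contrary to Corollary \ref{U}. So if $\Delta\cap\partial U$ lies on a
real algebraic curve, it contains a regular point of that curve. Near this point the curve
is an analytic arc $J$ which divides a small neighborhood into two simply connected
domains. Neither domain meets $\partial U$, so each lies in $U$ or is disjoint from $U$. At
least one lies in $U$. They do not both lie in $U$, since the open set $W$ meets the
neighborhood. Let $D$ be the one which does. As $U$ is open, $J\cap U=\emptyset$.

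Let $\tau:D\rightarrow{\bf H}$ be the map of Lemma \ref{lift}. As $\gamma$ tends to a point
of $J$, the value $\tau(\gamma)$ leaves every compact subset of ${\bf H}$, since otherwise
that point would lie in $\Pi({\bf H})=U$. By the reflection principle $\tau$ extends
meromorphically across $J$, and maps $J$ into $\partial{\bf H}$. It is not constant, and
admissible points are dense. So there is $\gamma_0\in J$ at which $\tau$ is locally
injective and takes an admissible value.

Change the marking so that this value is $\infty$. Inverting $\tau$ near $\gamma_0$, we get
a convergent expansion
\[ \Pi(\tau)=\gamma_0+\frac{a_1}{\tau}+\frac{a_2}{\tau^2}+\cdots,\qquad a_1\neq0, \]
for large $\tau\in{\bf H}$. Then $\Pi(2iM)\rightarrow\gamma_0$ and
$M^2|\Pi'(2iM)|\rightarrow|a_1|/4$. This contradicts Lemma \ref{pinch}. $\Box$

\section{Encoding the halting problem}

We now prove Theorem \ref{main}. All disks in this section are rational and have closure in
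$X$. Call a disk {\em split} if it meets both $U$ and $W$. By Corollary \ref{U} a disk is
split exactly when it meets $\partial U$, and split disks exist. Since $U$ and $W$ are
effectively open, each of the following properties of a disk can be confirmed by a finite
computation whenever it holds: it is split; its closure lies in $W$; its closure lies in $U$.

We construct numbers $z_j=x_j+iy_j$, $j\geq0$, and put $\gamma_e=z_{2e}$ and
$\gamma'_e=z_{2e+1}$. The {\em machine} of $j$ is the one with index $\lfloor j/2\rfloor$.
The {\em target} of $j$ is $W$ if $j$ is even and $U$ if $j$ is odd. Say that $j$ is
{\em active} at stage $s$ if its machine has not halted within $s$ steps. List all
non-zero polynomials over ${\bf Q}$ in the variables $x_j,y_j$ as $P_0,P_1,\ldots$, with
repetitions allowed, so that $P_s$ involves only indices $j\leq s$.

At stage $s$ we search for disks $\Delta_0^s,\ldots,\Delta_s^s$ of radius at most $2^{-s}$
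such that
\begin{enumerate}
\item[(a)] the closure of $\Delta_j^s$ lies in $\Delta_j^{s-1}$ for $j<s$;
\item[(b)] $\Delta^s_j$ is split if $j$ is active, and has closure in the target of $j$ if
not;
\item[(c)] $P_s$ has no zero on the product of the closures of the $\Delta_j^s$.
\end{enumerate}
Each condition can be confirmed by a finite computation, so the search succeeds provided
such disks exist.

To see that they do, let $\Delta_s^{s-1}$ be any split disk. For $j\leq s$ let $Z_j$ be the
intersection of $\Delta_j^{s-1}$ with $\partial U$ if $j$ is active at stage $s$, and with
the target of $j$ otherwise. In the first case $\Delta_j^{s-1}$ is split, so $Z_j$ is
Zariski dense in ${\bf R}^2$ by Theorem \ref{dense}. In the second case $Z_j$ is open, and
it is non-empty because $\Delta_j^{s-1}$ is split or already lies in the target. A product
of Zariski dense sets is Zariski dense. So $P_s$ is non-zero at some point of
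$Z_0\times\cdots\times Z_s$, and sufficiently small disks containing the coordinates of this
point satisfy (a), (b) and (c).

Let $z_j$ be the common point of the disks $\Delta_j^s$. It can be computed to any accuracy,
uniformly in $j$. By (c) the real numbers $x_0,y_0,x_1,y_1,\ldots$ are algebraically
independent. Put
\[ F=\overline{\bf Q}(x_0,y_0,x_1,y_1,\ldots), \]
and name its elements by rational functions with algebraic coefficients. The field
operations are formal, and complex conjugation acts on the coefficients. By algebraic
independence, two names give the same number only if they give the same rational function,
so equality is decidable. Denominators do not vanish, so elements can be approximated. Thus
$F$ is effective.

Let $u\in\Lambda$ have infinite order. Then $\tr^2\rho_\gamma(u)-4$ is a rational function of
$\gamma$ over $\overline{\bf Q}$ which does not vanish on $U$. So it does not vanish at the
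transcendental number $z_j$. Hence $\rho_{z_j}$ is faithful and its image has no parabolics.
This proves 1.

If the machine of $j$ halts, then $z_j$ lies in the target of $j$. If not, every
$\Delta_j^s$ is split, and so $z_j\in\partial U$. In that case $z_j\notin W$, because $W$ is
open and disjoint from $U$, and so $G(z_j)$ is discrete. Also $z_j\notin Q$, because $U$ is a
component of the open set $Q$. In view of 1., $G(z_j)$ is then geometrically infinite. This
proves 2.\ and 3. $\Box$

\section{Approximation and the Margulis constant}

To compute an extremal constant it is enough to know the set of discrete groups
approximately. For torsion-free groups this can always be done. The argument follows the
pattern of Hertling's proof that density of hyperbolicity would make the Mandelbrot set
computable \cite{H}; for Kleinian groups the corresponding density statement is a theorem.

For $k\geq2$ let ${\cal D}_k\subset SL(2,{\bf C})^k\subset{\bf C}^{4k}$ be the set of tuples
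which generate a discrete, torsion-free, non-abelian subgroup of $PSL(2,{\bf C})$. We use
three known results.
\begin{enumerate}
\item Every finitely generated torsion-free Kleinian group is an algebraic limit of
geometrically finite groups isomorphic to it \cite{NS}, \cite{O}.
\item A representation of a torsion-free geometrically finite group which is close to the
inclusion, and which sends parabolics to parabolics, is a quasiconformal deformation
\cite{Ma}.
\item If algebraic matrices generate a torsion-free geometrically finite group, this can be
confirmed by a finite computation. One searches for a finite-sided Dirichlet polyhedron
whose side pairings generate the group and satisfy the hypotheses of Poincar\'e's theorem,
with all angle sums $2\pi$ and no face paired with itself \cite{R}, \cite{EP}.
\end{enumerate}

\begin{theorem}\label{comp}
The set ${\cal D}_k$ is closed, and the distance from a rational point to ${\cal D}_k$ can be
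computed to any accuracy.
\end{theorem}
{\bf Proof.}
Put $J(A,B)=|\beta(A)|+|\gamma(A,B)|$. We claim that $(A_1,\ldots,A_k)\in{\cal D}_k$ if and
only if there are $i$ and $j$ such that
\begin{enumerate}
\item[(a)] $J([A_i,A_j],A_i)\geq1$;
\item[(b)] for each word $w$ in the generators and each $m\geq1$, either $w=\pm I$ or
$\max\{J(w^m,A_i),J(w^m,A_j)\}\geq1$.
\end{enumerate}
In a torsion-free discrete group, commutation is transitive on non-trivial elements, and two
elements which do not commute generate a non-elementary group. Choose $A_i$ and $A_j$ which
do not commute. Then $[A_i,A_j]$ does not commute with $A_i$, since otherwise $A_j$ would
preserve the fixed set of $A_i$. A non-trivial $w^m$ fails to commute with one of $A_i,A_j$.
So (a) and (b) follow from J\o rgensen's inequality \cite{J}. Conversely, since $J(\pm I,A)=0$,
condition (a) makes the group non-abelian, and (b) excludes both torsion and non-trivial
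elements near the identity.

The conditions are closed and can be listed. So ${\cal D}_k$ is closed and its complement is
effectively open.

By the first result above, the geometrically finite tuples are dense in ${\cal D}_k$. Given
one of them, impose the relations of its group, together with the equations $\tr^2=4$ for its
parabolics. This defines an algebraic set over ${\bf Q}$, in which algebraic points are
dense. By the second result, those near the given tuple are geometrically finite and lie in
${\cal D}_k$. By the third, we can therefore list a dense sequence in ${\cal D}_k$.

This sequence gives upper bounds which converge to the distance. A closed ball which misses
${\cal D}_k$ is covered by finitely many listed balls of the complement, and this gives
lower bounds which converge to it. $\Box$

\bigskip
An algorithm for the optimal Margulis number of a given finite volume manifold appears in
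\cite{GHHT}. The proof above handles all manifolds at once.

\begin{corollary}
The Margulis constant for complete orientable hyperbolic 3-manifolds is a computable real
number.
\end{corollary}
{\bf Proof.}
Fix $o\in{\bf H}^3$ with rational coordinates. The constant is the infimum over ${\cal D}_2$
of the proper function $\max\{d(o,Ao),d(o,Bo)\}$. The dense sequence gives convergent upper
bounds. For any value below the infimum, the sublevel set is compact and misses
${\cal D}_2$, which can be confirmed by finding a finite cover as before. $\Box$

\section{Algebraic parameters}

We conclude with the case which remains open. For algebraic $\gamma\in X$ one can run the disk
covering procedure of Lemma \ref{W} alongside a search for a fundamental polyhedron. One of the
two stops unless $G(\gamma)$ is discrete and geometrically infinite. Hence discreteness of
these groups is decidable over $\overline{\bf Q}$ if no algebraic parameter gives a
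geometrically infinite group, or more generally if those which do can be listed. Whether such
parameters exist is a transcendence problem of the kind studied by Agol \cite{A}, and we have
no answer to it. Theorem \ref{main} shows that an algorithm for $\overline{\bf Q}$, if there is
one, must depend on more than the effectiveness of that field. The criterion of \cite{GMMR},
which inspects the Galois conjugates of $\gamma$, uses information of this additional kind.

\begin{thebibliography}{GMMR}

\bibitem[A]{A} I. Agol, Transcendental ending laminations, arXiv:math/0406407.

\bibitem[B]{B} L. Bers, Holomorphic families of isomorphisms of M\"obius groups,
{\em J. Math. Kyoto Univ.} 26 (1986), 73--76.

\bibitem[CDP]{CDP} M. Coornaert, T. Delzant and A. Papadopoulos, {\em G\'eom\'etrie et
th\'eorie des groupes}, Lecture Notes in Math. 1441, Springer, 1990.

\bibitem[EKK]{EKK} C. J. Earle, I. Kra and S. L. Krushkal', Holomorphic motions and
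Teichm\"uller spaces, {\em Trans. Amer. Math. Soc.} 343 (1994), 927--948.

\bibitem[EP]{EP} D. B. A. Epstein and C. Petronio, An exposition of Poincar\'e's polyhedron
theorem, {\em Enseign. Math.} 40 (1994), 113--170.

\bibitem[GMMR]{GMMR} F. W. Gehring, C. Maclachlan, G. J. Martin and A. W. Reid,
Arithmeticity, discreteness and volume, {\em Trans. Amer. Math. Soc.} 349 (1997),
3611--3643.

\bibitem[GM1]{GM1} F. W. Gehring and G. J. Martin, Commutators, collars and the geometry of
M\"obius groups, {\em J. Anal. Math.} 63 (1994), 175--219.

\bibitem[GM2]{GM2} F. W. Gehring and G. J. Martin, Minimal co-volume hyperbolic lattices, I,
{\em Ann. of Math.} 170 (2009), 123--161.

\bibitem[Gi]{Gi} J. Gilman, Computability models: algebraic, topological and geometric
algorithms, arXiv:2206.05779.

\bibitem[GiM]{GiM} J. Gilman and B. Maskit, An algorithm for 2-generator Fuchsian groups,
{\em Michigan Math. J.} 38 (1991), 13--32.

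\bibitem[GHHT]{GHHT} M. Goerner, R. C. Haraway III, N. R. Hoffman and M. Trnkova, Verified
length spectrum and Margulis number for hyperbolic 3-manifolds, arXiv:2609.26663.

\bibitem[H]{H} P. Hertling, Is the Mandelbrot set computable?, {\em Math. Log. Q.} 51 (2005),
5--18.

\bibitem[J]{J} T. J\o rgensen, On discrete groups of M\"obius transformations,
{\em Amer. J. Math.} 98 (1976), 739--749.

\bibitem[K]{K} M. Kapovich, Discreteness is undecidable, {\em Internat. J. Algebra Comput.}
26 (2016), 467--472.

\bibitem[Ma]{Ma} A. Marden, The geometry of finitely generated Kleinian groups,
{\em Ann. of Math.} 99 (1974), 383--462.

\bibitem[MM1]{MM1} T. H. Marshall and G. J. Martin, Minimal co-volume hyperbolic lattices,
II, {\em Ann. of Math.} 176 (2012), 261--301.

\bibitem[MM2]{MM2} T. H. Marshall and G. J. Martin, Polynomial trace identities in
$SL(2,{\bf C})$, quaternion algebras, and two-generator Kleinian groups, preprint, 2019.

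\bibitem[Ms]{Ms} B. Maskit, Parabolic elements in Kleinian groups, {\em Ann. of Math.} 117
(1983), 659--668.

\bibitem[Mc]{Mc} C. McMullen, Cusps are dense, {\em Ann. of Math.} 133 (1991), 217--247.

\bibitem[Mi]{Mi} Y. N. Minsky, The classification of punctured-torus groups,
{\em Ann. of Math.} 149 (1999), 559--626.

\bibitem[My]{My} H. Miyachi, Cusps in complex boundaries of one-dimensional Teichm\"uller
space, {\em Conform. Geom. Dyn.} 7 (2003), 103--151.

\bibitem[NS]{NS} H. Namazi and J. Souto, Non-realizability and ending laminations: proof of
the density conjecture, {\em Acta Math.} 209 (2012), 323--395.

\bibitem[O]{O} K. Ohshika, Realising end invariants by limits of minimally parabolic,
geometrically finite groups, {\em Geom. Topol.} 15 (2011), 827--890.

\bibitem[R]{R} R. Riley, Applications of a computer implementation of Poincar\'e's theorem on
fundamental polyhedra, {\em Math. Comp.} 40 (1983), 607--632.

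\end{thebibliography}

\end{document}
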